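\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\def\K{{\mathrm K}}
\def\LL{{\mathrm L}}
\def\ZZ{{\mathbb Z}}
\def\Gm{{\mathbb G}_m}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\id{{\rm id}}
\def\red{{\rm red}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Monoids with zero as monoids of endomorphisms]
{Affine monoids with zero as endomorphism monoids of finite-dimensional algebras}
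\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any field, an affine monoid scheme of finite type is the monoid of all endomorphisms of a finite-dimensional commutative (nonassociative) algebra with identity if and only if it has an isolated zero. A monoid scheme with a non-isolated zero need not be the endomorphism monoid of any finite-dimensional algebra, and we give an algorithm that decides whether it is.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an arbitrary field, and $R$ denotes a commutative associative $\K$-algebra with identity. By an \emph{affine monoid} we mean an affine monoid scheme $M$ of finite type over $\K$. For algebraically closed $\K$, the reduced affine monoids are the affine algebraic monoids studied in \cite{Pu} and \cite{R}. A \emph{zero} of $M$ is a point $0\in M(\K)$ such that $0g=g0=0$ for all $R$ and all $g\in M(R)$. We call it \emph{isolated} if $0\colon\Spec\K\to M$ is an open immersion or, equivalently, if the tangent space $T_0M$ vanishes. For reduced $M$ this means that $0$ is an isolated point.

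An \emph{algebra} $A$ is a finite-dimensional vector space with a bilinear product, which need not be associative. We write $A^2$ for the span of all products, $A_R$ for $A\otimes R$, and $\LL(A)$ for the affine monoid of linear operators on $A$. Let $\End(A)\subseteq\LL(A)$ be the closed submonoid given by
$$
\End(A)(R)=\{\sigma\in\LL(A)(R)\mid \sigma(ab)=\sigma(a)\sigma(b)\text{ for all }a,b\in A_R\}.
$$
The zero map is its zero. If $A$ has an identity, then $\End_1(A)$ denotes the submonoid fixing it. For algebraically closed $\K$, the classical variety of endomorphisms is $\End(A)_\red$.

Gordeev and Popov \cite{GP} proved that every linear algebraic group over a sufficiently large field is the automorphism group of a simple algebra. Milne \cite{M} realized all affine group schemes of finite type over a field with at least $8$ elements as automorphism group schemes of algebras. For monoids, Perepechko \cite[Theorem 1.1]{Pe} showed that if $\K$ is algebraically closed and $N$ is a reduced affine monoid, then the monoid $N\sqcup\{0\}$, with a new zero adjoined, has the form $\End(A)_\red$. The monoids so obtained are those with an isolated zero and no zero divisors.

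This leaves the question of which monoids are themselves isomorphic to some $\End(A)$. Without finiteness conditions, questions of this kind tend to have the simplest possible answer. Every abstract monoid with zero is the endomorphism monoid of a monoid \cite{Ku}, and every abstract monoid is the monoid of identity-preserving endomorphisms of an integral domain \cite{FS}. Our main result is as follows.

\begin{theorem}\label{main}
For an affine monoid $M$ over any field $\K$ the following conditions are equivalent:
\begin{enumerate}
\item $M$ has an isolated zero;
\item $M\cong\End(A)$ for an algebra $A$ with $A^2=A$;
\item $M\cong\End(A)$ for a commutative algebra $A$ with identity.
\end{enumerate}
\end{theorem}

The case $M=N\sqcup\{0\}$ contains the theorem of \cite{Pe}. Allowing zero divisors gives the first and the third of the next statements. The second one disposes of the extra zero.

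\begin{corollary}\label{cor}
Let $\K$ be any field.
\begin{enumerate}
\item A finite monoid is the endomorphism monoid of an algebra over $\K$ if and only if it has a zero.
\item Every affine monoid is isomorphic to $\End_1(A)$ for a commutative algebra $A$ with identity.
\item Consider a category with finitely many objects in which the arrows $x\to y$ form an affine $\K$-scheme $H(x,y)$ of finite type, the identities are $\K$-points, and the compositions are morphisms of schemes. There are commutative algebras $A_x$ with identity and isomorphisms, compatible with composition, from $H(x,y)$ onto the schemes of identity-preserving homomorphisms $A_x\to A_y$.
\end{enumerate}
\end{corollary}

\begin{example}
Let an affine algebraic group $G$ act on a nonempty affine variety $X$ on the left and on the right, the two actions commuting. Setting $XX=0$ makes $G\sqcup X\sqcup\{0\}$ a monoid. It has zero divisors, and it is of the form $\End(A)$ by Theorem~\ref{main}. The smallest instance is $\{1,x,0\}$ with $x^2=0$.
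\end{example}

One would like to delete the word `isolated' and realize every affine monoid with zero by some algebra. This is impossible even at the level of varieties. In fact, no weaker condition on the connected component of zero is sufficient. To state this, let $M^\sharp=\Gm\sqcup M$ be the monoid in which $\Gm$ and $M$ keep their products and $tg=gt=g$ for $t\in\Gm$, $g\in M$. The monoids $M$ and $M^\sharp$ have the same component of zero. Recall also that $M$ is \emph{regular} if $g\in gMg$ for every $g\in M$.

\begin{theorem}\label{sharp}
Let $\K$ be algebraically closed, and let $M$ be a reduced affine monoid with a non-isolated zero.
\begin{enumerate}
\item There is no algebra $A$ with $\End(A)_\red\cong M^\sharp$.
\item Suppose that $M$ is connected and is either regular or commutative. Then $M$ has the form $\End(A)_\red$ if and only if $M\cong\LL(V)$ for a vector space $V$.
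\end{enumerate}
\end{theorem}

\begin{example}
An irreducible monoid with zero and reductive unit group is regular \cite[Chapter 7]{Pu}. So, among such monoids, only the full matrix monoids are endomorphism monoids of algebras. In particular, the plane $\K^2$ with coordinatewise multiplication is not.
\end{example}

A non-isolated zero also limits the size of the algebra. This reduces the cases not covered by Theorem~\ref{main} to a finite computation.

\begin{theorem}\label{bound}
Let $M$ be an affine monoid with zero.
\begin{enumerate}
\item If $\End(A)\cong M$ and the zero is not isolated, then $\dim A$ divides the positive integer $\dim T_0M$.
\item If $\K$ is algebraically closed and $M$ is reduced and connected, then the algebras $A$ with $\End(A)_\red\cong M$ have bounded dimension.
\item Let $\K$ be the algebraic closure of a prime field. There is an algorithm which, given a finite presentation of the bialgebra $\K[M]$, decides whether $M\cong\End(A)$ for some algebra $A$. For reduced irreducible $M$, there is also an algorithm which decides whether $M\cong\End(A)_\red$ for some $A$.
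\end{enumerate}
\end{theorem}

Thus for schemes the question is answered in all cases, although for a non-isolated zero the answer is a procedure rather than a list. For $\End(A)_\red$ we have no complete criterion when $M$ is reducible and its zero is not isolated.

Finally, we determine what must be added to an algebra in order to obtain all monoids with zero. For a sequence $\theta=(\theta_1,\ldots,\theta_m)$ of linear operators on an algebra $C$, let $\End(C;\theta)$ be their centralizer in $\End(C)$.

\begin{theorem}\label{two}
An affine monoid has a zero if and only if it is isomorphic to $\End(C;\theta_1,\theta_2)$ for a commutative associative algebra $C$ with two linear operators. One operator is not enough, even if $C$ may be any algebra.
\end{theorem}

Theorem~\ref{main} is proved in two steps. In Section~\ref{algebras} we absorb suitable operators $\theta$ into a new product on a power of $C$. In Section~\ref{centralizers} we present $M$ as $\End(C;\theta)$. The plan of combining a truncated graded algebra with a rigid one comes from \cite{GP} and \cite{Pe}. The algebra in \cite{Pe} has an idempotent fixed by all nonzero endomorphisms, which excludes zero divisors in $\End(A)$. We use instead one copy of a rigid simple algebra for each geometric connected component of $M\setminus\{0\}$, and an endomorphism may move these copies or kill some of them. Section~\ref{nonisolated} treats non-isolated zeros.

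\section{Two auxiliary algebras}\label{algebras}

\subsection{Algebra $B$}
Fix an even integer $n\ge26$; coordinates will be indexed by $\ZZ/n\ZZ$. Let $C$ be a commutative associative algebra with identity. Let $b_i$ be the standard basis of the $C$-module $C^{\oplus n}$, and let $\one=\sum_i b_i$. For $x,y\in C^{\oplus n}$ and $k\ne0$ put
\begin{gather*}
q_k(x,y)=(x_{k-7}-x_{k-6})(y_{k-5}-y_{k-4})+(y_{k-7}-y_{k-6})(x_{k-5}-x_{k-4}),\\
S_k=\{k-7,\,k-6,\,k-5,\,k-4\}.
\end{gather*}
We break the cyclic symmetry by setting $q_0=q_{-1}$ and $S_0=S_{-1}$. The following properties are immediate:
\begin{itemize}
\item[(Q1)] $q_k$ is symmetric and $C$-bilinear, $q_k(\one,y)=0$, and $q_k(b_i,b_i)=0$;
\item[(Q2)] if $i\notin S_k$, then $q_k(b_i,y)=0$ for all $y$; if $i\in S_k$, then $q_k(b_i,b_j)=\pm1$ for some $j\ne i$;
\item[(Q3)] $i\in S_k$ implies $k-i\in\{4,\ldots,8\}$, and $i\in S_{i+5}\cap S_{i+6}$ for all $i$.
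\end{itemize}

Given $\K$-linear operators $T_k$ on $C$, define a product on $C^{\oplus n}$ by
\begin{equation}\label{product}
(xy)_k=x_ky_k+T_k\bigl(q_k(x,y)\bigr).
\end{equation}
It is commutative and has the identity $\one$. For $c,c'\in C$ and $y\in C^{\oplus n}$ we have
\begin{equation}\label{projector}
(cb_i)(c'b_i)=cc'b_i,\qquad (cb_i)\bigl((cb_i)y\bigr)=c^2y_ib_i.
\end{equation}
The first equality follows from (Q1). For the second, (Q2) and (Q3) show that $(cb_i)y-cy_ib_i$ lies in the sum of the spaces $Cb_k$ with $k-i\in\{4,\ldots,8\}$. No set $S_l$ contains both $i$ and such a $k$, so $(Cb_i)(Cb_k)=0$. These formulas remain valid after extending scalars to any $R$.

Let $B$ be the $n$-dimensional algebra obtained for $C=\K$ and $T_k=\id$.

\begin{lemma}\label{B}
The algebra $B$ is simple, and its only automorphism over $\K$ is the identity.
\end{lemma}

\begin{proof}
By \eqref{projector}, an ideal of $B$ is spanned by the vectors $b_i$ that it contains. If it contains $b_i$ and $i\in S_k$, then by (Q2) it contains a vector with nonzero $k$th coordinate, and hence it contains $b_k$. By (Q3) it contains $b_{i+5}$ and $b_{i+6}$. So a nonzero ideal is equal to $B$.

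Let $L_x$ be the multiplication by $x$. It is the sum of the diagonal operator with entries $x_i$ and an operator sending each $b_j$ into the span of $b_{j+4},\ldots,b_{j+8}$. As $n>24$, we get
$$
\tr(L_xL_yL_z)=\sum_i x_iy_iz_i.
$$
An automorphism $\phi$ preserves this trilinear form and fixes $\one$. Therefore it preserves the nondegenerate form $\sum x_iy_i$, and then also the coordinatewise product. Hence $\phi(b_i)=b_{\pi(i)}$ for a permutation $\pi$. By \eqref{product}, $q_{\pi(k)}(b_{\pi(i)},b_{\pi(j)})=q_k(b_i,b_j)$, and so $\pi(S_k)=S_{\pi(k)}$.

Join two of the distinct sets $S_1,\ldots,S_{n-1}$ by an edge if they have three common elements. The result is a path with vertices in the listed order, and $\pi$ acts on it. The end $S_{n-1}=S_0$ is the only set with two indices, so it is fixed. Thus all the sets are fixed. It follows that $\pi(k)=k$ for $1\le k\le n-2$. Since $\pi$ preserves $S_7=\{0,1,2,3\}$, it also fixes $0$, and $\pi=\id$.
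\end{proof}

\subsection{Algebra $D(C,\theta)$}
Let $C=C_0\oplus\cdots\oplus C_d$ be a graded commutative associative algebra with identity, and write $C_{\ge i}=\bigoplus_{j\ge i}C_j$. Let $\theta=(\theta_1,\ldots,\theta_m)$ be linear operators on $C$. We call the pair $(C,\theta)$ \emph{admissible} if the algebra $C_0$ is \'etale and
$$
\theta_j(C)\subseteq C_{\ge1},\qquad \theta_j(C_{\ge i})\subseteq C_{\ge i}\qquad\text{for all }i,j.
$$
Adding zero operators, we may assume that $m\ge13$. Put $n=2m$, and let $D(C,\theta)$ be the space $C^{\oplus n}$ with the product \eqref{product}, where
$$
T_{2j-1}=\id,\qquad T_{2j}=\id+\theta_j\qquad(1\le j\le m).
$$

\begin{proposition}\label{D}
For an admissible pair, the diagonal action on $C^{\oplus n}$ gives an isomorphism of affine monoids
$$
\End(C;\theta)\cong\End(D(C,\theta)).
$$
\end{proposition}

\begin{proof}
Write $A=D(C,\theta)$. By \eqref{product}, the diagonal action defines a closed immersion $\End(C;\theta)\to\End(A)$. To show that it is an isomorphism, we may assume that $\K$ is algebraically closed. By Krull's intersection theorem, it is then enough to prove surjectivity on $R$-points for finite-dimensional local $R$. Let $\mathfrak m$ be the maximal ideal of $R$, and let $\sigma\in\End(A)(R)$.

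\emph{Step 1.} We have $C_0=\K^X$ for a finite set $X$. The subspace $N=(C_{\ge1})^{\oplus n}$ is a nilpotent ideal of $A$, because the $T_k$ preserve all $C_{\ge i}$. Since the $T_k$ induce the identity on $C/C_{\ge1}$, the quotient $A/N$ is the direct product $B^X$. Let $p_x\colon A\to B$, $x\in X$, be the corresponding projections.

We claim that every nonzero homomorphism $\phi\colon A\to B$ is one of the $p_x$. The algebra $\phi(A)$ has a nonzero identity, so it differs from its nilpotent ideal $\phi(N)$. Thus $\phi(A)/\phi(N)$ is a nonzero quotient of $B^X$. By Lemma~\ref{B} it is the product of some of the factors. Comparing dimensions, we see that $\phi(N)=0$ and that $\phi$ is some $p_x$ followed by an automorphism of $B$. This automorphism is trivial by Lemma~\ref{B}, which proves the claim.

Let $\bar\sigma$ be the reduction of $\sigma$ modulo $\mathfrak m$, and let $\eps\in C_0$ be the characteristic function of the set $\{x\mid p_x\bar\sigma\ne0\}$. Applying the claim to each $p_x\bar\sigma$, we obtain
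\begin{equation}\label{modN}
\bar\sigma(b_i)\equiv\eps b_i\pmod N\qquad\text{for all }i.
\end{equation}

\emph{Step 2.} We show that $\sigma(b_i)=\eps b_i$. The ideals
$$
F_j=\sum_{a+b=j}\mathfrak m^a(C_{\ge b})_R
$$
of $C_R$ are stable under the $T_k$, satisfy $F_jF_l\subseteq F_{j+l}$, and vanish for large $j$. Hence the $I_j=F_j^{\oplus n}$ are ideals of $A_R$ with $I_jI_l\subseteq I_{j+l}$. By \eqref{modN}, the element $z=\sigma(b_i)-\eps b_i$ lies in $I_1$.

Let $L$ be the multiplication by $\eps b_i$ in $A_R$. Since $\eps b_i$ and $\eps b_i+z$ are idempotents,
$$
(1-2L)z=z^2.
$$
By \eqref{projector} we have $L^3=L^2$, so $1-2L$ has the inverse $1+2L-4L^2$. This inverse preserves all ideals. Consequently $z\in I_j$ implies $z\in I_{2j}$, and $z=0$.

\emph{Step 3.} Applying $\sigma$ to the equality $b_i(b_iy)=y_ib_i$ and using \eqref{projector}, we get $\sigma(y_ib_i)=\eps\,\sigma(y)_i\,b_i$. Therefore $\sigma(cb_i)=\sigma_i(c)b_i$ for certain $R$-linear operators $\sigma_i$ on $C_R$. They are multiplicative by the first equality in \eqref{projector}, and $\sigma_i(1)=\eps$.

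Let $i\in S_k$, and choose $j\ne i$ with $q_k(b_i,b_j)=\pm1$. The $k$th coordinates in the equality $\sigma((cb_i)b_j)=(\sigma_i(c)b_i)(\eps b_j)$ give
$$
\sigma_k(T_kc)=T_k(\sigma_i(c)\eps)=T_k(\sigma_i(c)).
$$
Thus
\begin{equation}\label{intertwine}
\sigma_kT_k=T_k\sigma_i\qquad\text{for all }i\in S_k.
\end{equation}
For odd $k$ this says that all $\sigma_i$ with $i\in S_k$ coincide. The sets $S_1,S_3,\ldots,S_{n-1}$ cover $\ZZ/n\ZZ$, and consecutive ones intersect. So all the $\sigma_i$ are equal. By \eqref{intertwine} for even $k$, they commute with $\theta_1,\ldots,\theta_m$.
\end{proof}

\section{Affine monoids as the centralizers of linear operators}\label{centralizers}

A monoid can be recovered from its algebra of functions together with the left translations. The next proposition is a finite-dimensional version of this classical fact.

\begin{proposition}\label{C}
Let $M$ be an affine monoid with zero. Then $M\cong\End(C;\theta)$ for a commutative associative algebra $C$ and a finite sequence $\theta$ of linear operators on it. If the zero is isolated, the pair $(C,\theta)$ can be chosen admissible.
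\end{proposition}

\begin{proof}
Let $\Delta$ be the comultiplication of $\K[M]$, and let $O\subset\K[M]$ be the ideal of functions vanishing at $0$. The equalities $0g=g0=0$ give $\Delta(O)\subseteq O\otimes O$. Every finite subset of a coalgebra lies in a finite-dimensional subcoalgebra. So there is a finite-dimensional subcoalgebra $V\subseteq O$ that generates $\K[M]$ as an algebra with identity. If the zero is not isolated, put $V_0=0$.

Suppose that the zero is isolated. Then $O$ has an identity $u$, the characteristic function of $M\setminus\{0\}$. The algebra $\K[M]$ has a largest \'etale subalgebra $E$. It is finite-dimensional, and $E\otimes E$ is the largest \'etale subalgebra of $\K[M]\otimes\K[M]$; see \cite[Chapter 6]{W}. Hence $\Delta(E)\subseteq E\otimes E$. Put $V_0=E\cap O=uE$. This is a subcoalgebra and an \'etale algebra with identity $u$. Enlarge $V$ so that it contains $V_0$, and then replace it by the subcoalgebra $V_0V$.

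In both cases we now have $V_0\subseteq V$ and $V_0V\subseteq V$. For $i\ge1$ let $V_i=V+V^2+\cdots+V^i\subseteq O$. The $V_i$ form an increasing sequence of subcoalgebras, and $V_iV_j\subseteq V_{i+j}$. Let $v_1,\ldots,v_r$ be a basis of $V$. The ideal of polynomial relations among these functions is generated by polynomials of degree at most some $d\ge1$. They have no constant terms, since the $v_i$ vanish at $0$. With a formal variable $t$, define the truncated Rees algebra
$$
C=V_0\oplus V_1t\oplus\cdots\oplus V_dt^d,
$$
in which products of degree greater than $d$ are zero. Let $\theta$ consist of the following operators:
\begin{itemize}
\item[(a)] the projections onto $V_it^i$ for $1\le i\le d$;
\item[(b)] the shift sending $ft^i$ to $ft^{i+1}$ for $i<d$, and $V_dt^d$ to zero;
\item[(c)] the operators $\lambda_\xi=(\xi\otimes\id)\Delta$ on $Vt\cong V$, extended by zero on the other summands, where $\xi$ runs over a basis of $V^*$.
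\end{itemize}
If the zero is isolated, then $u\in V_0$ is the identity of $C$ and the pair $(C,\theta)$ is admissible.

For $g\in M(R)$ consider the right translation $\rho(g)=(\id\otimes g)\Delta$, that is, $(\rho(g)f)(x)=f(xg)$. It is multiplicative, preserves each $(V_i)_R$, and commutes with the $\lambda_\xi$ by coassociativity. We obtain a homomorphism $\rho\colon M\to\End(C;\theta)$. It is injective on $R$-points, since $(\rho(g)v)(1)=v(g)$ and $V$ generates $\K[M]$.

Conversely, let $\sigma\in\End(C;\theta)(R)$. By (a), it preserves the grading. By (b), its components are restrictions of a single linear operator on $(V_d)_R$, which we also denote by $\sigma$. Multiplicativity in $C_R$ gives
\begin{equation}\label{mult}
\sigma(f_1\cdots f_j)=\sigma(f_1)\cdots\sigma(f_j)\qquad\text{for }f_1,\ldots,f_j\in V_R,\ 1\le j\le d.
\end{equation}
Put $\chi(f)=(\sigma f)(1)\in R$. If $P$ is one of the generating relations, then \eqref{mult} implies
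$$
P(\chi(v_1),\ldots,\chi(v_r))=\chi(P(v_1,\ldots,v_r))=0.
$$
Hence there is $g\in M(R)$ with $f(g)=\chi(f)$ for all $f\in V_R$. For these $f$ and all $\xi\in V^*$,
$$
\xi(\sigma f)=(\lambda_\xi\sigma f)(1)=(\sigma\lambda_\xi f)(1)=(\lambda_\xi f)(g)=\xi(\rho(g)f).
$$
So $\sigma=\rho(g)$ on $V_R$, and then on $(V_d)_R$ by \eqref{mult}.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Propositions \ref{C} and \ref{D} show that (i) implies (iii), with $A=D(C,\theta)$. Clearly (iii) implies (ii).

Let $A$ be any algebra and $\psi$ a linear operator on it. Over $\K[\delta]/(\delta^2)$, the operator $\delta\psi$ is multiplicative if and only if $\psi(A^2)=0$. Therefore
\begin{equation}\label{tangent}
T_0\End(A)=\Hom_\K(A/A^2,A).
\end{equation}
In particular, (ii) implies (i).\qed

\subsection*{Proof of Corollary \ref{cor}}
Part (i) is Theorem~\ref{main} for constant monoid schemes, and (ii) is the case of (iii) with one object. To prove (iii), we use the standard passage from a category to a monoid with zero. Put
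$$
M=\{1\}\sqcup\{0\}\sqcup\bigsqcup_{x,y}H(x,y),
$$
where the product of two arrows is their composition if it is defined, and is $0$ otherwise. Identify $M$ with $\End(A)$ for the algebra $A=D(C,\theta)$ constructed above. Let $e_x\in H(x,x)(\K)$ be the identity arrow. The subalgebra $A_x=e_x(A)$ has the nonzero identity $e_x(\one)$. The map $\psi\mapsto\psi e_x$ identifies the scheme of all homomorphisms $A_x\to A_y$ with
$$
\{g\in M\mid e_yge_x=g\}=H(x,y)\sqcup\{0\},
$$
compatibly with composition.

The component $\{0\}$ does not preserve identities. For $g\in H(x,y)(R)$, the function $\rho(g)u$ is the characteristic function of $\{1\}\sqcup\bigsqcup_zH(y,z)$, so it equals $\rho(e_y)u$. Since $\one=(u,\ldots,u)$, we get $g(e_x(\one))=g(\one)=e_y(\one)$. Thus the identity-preserving homomorphisms form exactly $H(x,y)$.\qed

\subsection*{Proof of Theorem \ref{two}}
The zero map lies in every monoid $\End(C;\theta)$. Conversely, let $M$ have a zero, and write $M=\End(C;\theta_1,\ldots,\theta_m)$ as in Proposition~\ref{C}. We apply the usual reduction of a tuple of matrices to a pair. Put $r=m+2$, and consider on the direct product algebra $C^{\oplus r}$ the block operators
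$$
J=\sum_{i<r}E_{i,i+1},\qquad S=E_{r1}+\sum_{j=1}^m\theta_jE_{j+1,j+1},
$$
where the $E_{ij}$ are the matrix units. We have $J^{r-1}S=E_{11}$, $SE_{11}=E_{r1}$, and $J^aE_{r1}J^b=E_{r-a,1+b}$ for $0\le a,b<r$. So, over any $R$, the operators commuting with $J$ and $S$ are the $\sigma\oplus\cdots\oplus\sigma$ with $\sigma$ commuting with all $\theta_j$. Such an operator is multiplicative exactly when $\sigma$ is. Hence $M\cong\End(C^{\oplus r};J,S)$.

Now let $M$ be the multiplicative monoid of the algebra $\Lambda$ of upper triangular $2\times2$ matrices. Suppose that $\rho\colon M\to\End(A;\theta_1)$ is an isomorphism. The scalar matrices define an algebra grading $A=\bigoplus_{i\ge1}A_i$ which is stable under $M$ and $\theta_1$. The action $\rho_i$ of $M$ on $A_i$ is homogeneous of degree $i$. Thus $\rho_1\colon\Lambda\to\LL(A_1)$ is a homomorphism of associative algebras, and, extended by zero, it is the differential of $\rho$ at $0$.

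The image of $\rho_1$ lies in the centralizer $Z$ of $\theta_1|_{A_1}$ in $\LL(A_1)$. Every element of $Z$, extended by zero, kills $A^2$ and commutes with $\theta_1$, so it is tangent to $\End(A;\theta_1)$ at $0$. Hence $\rho_1$ is an isomorphism $\Lambda\to Z$. The operator $\theta_1|_{A_1}$ is central in $Z$, and the centre of $\Lambda$ is $\K$. So this operator is scalar, and $Z=\LL(A_1)$. This is impossible, since $\dim\Lambda=3$ is not a square.\qed

\section{Affine monoids with a non-isolated zero}\label{nonisolated}

In the next three lemmas $\K$ is algebraically closed. For a linear form $\ell$ on an algebra $A$ and $v\in A$, define the operator $\phi_{\ell,v}$ by $\phi_{\ell,v}(a)=\ell(a)v$. Note that
\begin{equation}\label{rankone}
g\,\phi_{\ell,v}\,h=\phi_{\ell h,\,gv}\qquad\text{for }g,h\in\LL(A).
\end{equation}

\begin{lemma}\label{null}
Suppose that the zero of $M=\End(A)_\red$ is not isolated. Then there is a linear form $\ell\ne0$ with $\ell(A^2)=0$. For any such $\ell$ and any $v$ with $v^2=0$, the space $\K\phi_{\ell,v}$ lies in the connected component of zero of $M$. In particular, $\dim\{v\in A\mid v^2=0\}\le\dim M$.
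\end{lemma}

\begin{proof}
We have $A^2\ne A$ by \eqref{tangent}. For $\phi\in\K\phi_{\ell,v}$, both $\phi(ab)$ and $\phi(a)\phi(b)$ vanish. Finally, the linear map $v\mapsto\phi_{\ell,v}$ is injective.
\end{proof}

\begin{lemma}\label{solvable}
If $\End(A)$ is connected, then $A$ has no nonzero subalgebra $P$ with $P^2=P$.
\end{lemma}

\begin{proof}
Let $P^2=P$. The computation giving \eqref{tangent} shows that zero is an isolated point of the scheme of homomorphisms $P\to A$. So the endomorphisms vanishing on $P$ form a nonempty open and closed subset of $\End(A)$. By connectedness it contains $\id_A$.
\end{proof}

The following lemma is standard in the theory of algebraic monoids, cf.~\cite{Pu,R}; we include a proof. We regard $\mathbb A^1$ as a monoid under multiplication.

\begin{lemma}\label{cocharacter}
Let $M$ be a reduced connected affine monoid with zero, $0\ne1$. There is a homomorphism of affine monoids $\lambda\colon\mathbb A^1\to M$ with $\lambda(0)\ne1$. If $M$ is irreducible, one can take $\lambda(0)=0$.
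\end{lemma}

\begin{proof}
The space $V$ from the proof of Proposition~\ref{C} gives a closed embedding $M\subseteq\LL(V)$ sending $0$ to the zero operator. The unit group $M\cap\GL(V)$ is open in $M$ and misses $0$, so it is not closed. Hence the closure $\overline G$ of its identity component $G$ contains a singular operator. If $M$ is irreducible, then $\overline G=M$ contains $0$.

Let $H\subseteq G$ be a Borel subgroup with a maximal torus $T$. Choose a basis in which $H$ is upper triangular and $T$ is diagonal. Since $G/H$ is complete, $\overline G=G\overline H$. Taking the diagonal part of a matrix maps $\overline H$ into $\overline T$. So $\overline T$ contains a singular operator, and it contains $0$ if $M$ is irreducible. It remains to recall that every point of the toric variety $\overline T$ has the form $t\lambda(0)$ for some $t\in T$ and some homomorphism $\lambda\colon\mathbb A^1\to\overline T$.
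\end{proof}

If $M=\End(A)_\red$, such a homomorphism defines an algebra grading
\begin{equation}\label{grading}
A=\bigoplus_{i\ge0}A_i,\qquad \lambda(t)|_{A_i}=t^i,\qquad A_0=\lambda(0)(A)\ne A.
\end{equation}

\subsection*{Proof of Theorem \ref{sharp}}
(i) Suppose that $\End(A)_\red=M^\sharp$. The unit group $\Gm$ defines a nontrivial $\ZZ$-grading of $A$. Let $v\ne0$ be a homogeneous vector whose degree $s\ne0$ has the largest absolute value. Then $v^2=0$. With $\ell$ as in Lemma~\ref{null}, the endomorphism $\phi_{\ell,v}$ lies in the component of zero, hence in $M$. So it is fixed under left multiplication by $t\in\Gm$. On the other hand, by \eqref{rankone} it is multiplied by the scalar $t^s$. This is a contradiction.

(ii) The monoid $\LL(V)$ is realized by the zero product on $V$. Conversely, let $M=\End(A)_\red$. It suffices to show that $A^2=0$.

Let $M$ be regular, and suppose that $A^2\ne0$. By Lemma~\ref{solvable}, the series $A\supseteq A^2\supseteq(A^2)^2\supseteq\cdots$ reaches zero. Its last nonzero term contains a vector $v\ne0$ with $v\in A^2$ and $v^2=0$. Take $\phi=\phi_{\ell,v}$ as in Lemma~\ref{null}. Every $g\in M$ preserves $A^2$, so $\phi g\phi=\ell(gv)\phi=0$. This contradicts regularity.

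Let $M$ be commutative. Consider the grading \eqref{grading} and a vector $v\ne0$ of the largest degree $s>0$. Then $v^2=0$. For every $\ell$ vanishing on $A^2$, the endomorphism $\phi_{\ell,v}$ commutes with $\lambda(t)$, so $\ell\lambda(t)=t^s\ell$ by \eqref{rankone}. This means that $A_i\subseteq A^2$ for all $i<s$. In particular $A_0=A_0^2$, and $A_0=0$ by Lemma~\ref{solvable}. The nonzero component of least degree is then not contained in $A^2$. Hence $A=A_s$ and $A^2=0$.\qed

\subsection*{Proof of Theorem \ref{bound}}
(i) The monoid $M$ acts on $T_0M$ by left multiplication. By \eqref{tangent}, there is an isomorphism of $M$-modules
\begin{equation}\label{module}
T_0M\cong A^{\oplus q},\qquad q=\dim A/A^2.
\end{equation}
This gives the assertion.

(ii) If $M$ is a point, then $A=0$. Otherwise the zero is not isolated. Fix $\lambda$ as in Lemma~\ref{cocharacter}, put $e=\lambda(0)$, and let $w$ be the largest weight of $\lambda$ on the left $M$-module $T_0M$. These data do not depend on $A$.

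Consider the grading \eqref{grading}. A vector $v\ne0$ of the largest degree $s$ has zero square. By Lemma~\ref{null} and \eqref{rankone}, it yields a vector $\phi_{\ell,v}\in T_0M$ of weight $s$. Thus $A_i=0$ for $i>w$. The zero fibre of the squaring map $A_i\to A_{2i}$ has dimension at least $\dim A_i-\dim A_{2i}$. So Lemma~\ref{null} gives $\dim A_i\le\dim A_{2i}+\dim M$. Iterating this inequality and summing over $i\ge1$, we obtain
\begin{equation}\label{estimate}
\dim A-\dim A_0\le\dim M\cdot\sum_{j\ge0}\lfloor w/2^j\rfloor\le2w\dim M.
\end{equation}
Since $e$ is a retraction of $A$ onto $A_0$, we have $\End(A_0)_\red\cong eMe$. This is a connected monoid with zero and a proper closed subvariety of $M$. Noetherian induction bounds $\dim A_0$.

(iii) The truth of a first-order statement about $\K$, with coefficients in $\K$, is decidable by quantifier elimination. In particular, we can decide whether a polynomial system is solvable, and then find a solution by enumeration. In this way we find the zero of $M$. Then we compute the $M$-module $T_0M$. If $T_0M=0$, the answer is positive by Theorem~\ref{main}.

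Let $T_0M\ne0$. By the Krull--Schmidt theorem, for each divisor $q$ of $\dim T_0M$ there is, up to isomorphism, at most one $M$-module $W$ with $W^{\oplus q}\cong T_0M$. It exists exactly when the action on $T_0M$ has $q$ equal diagonal blocks, and no other blocks, in some basis. This is the solvability of a polynomial system, so we can list all such modules $W$. By \eqref{module}, any realizing algebra is one of them as an $M$-module.

For each $W$, use Gr\"obner bases to test whether $M\to\LL(W)$ is a closed immersion and, if so, to compute its ideal $I$. For a bilinear product $\mu$ on $W$, the ideal $I_\mu$ of $\End(W,\mu)$ is generated by the coordinates of $\mu(ga,gb)-g\mu(a,b)$, where $g$ is the generic matrix and $a,b$ run over a basis. We must decide whether $I=I_\mu$ for some $\mu$. By Hermann's theorem \cite{H}, a polynomial lying in an ideal is a combination of the given generators with multipliers whose degrees are bounded by a computable function of the numbers of variables and generators and of the degrees involved. So the condition $I=I_\mu$ is expressed by a finite polynomial system in the coefficients of $\mu$ and of the multipliers. This gives the first algorithm.

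Now let $M$ be reduced and irreducible, and not a point. By Lemma~\ref{cocharacter}, we can find by enumeration a homomorphism $\lambda$ with $\lambda(0)=0$. If $\End(A)_\red\cong M$, then $A_0=0$, all degrees of $A$ lie in $[1,w]$, and $\dim A\le2w\dim M$ by \eqref{estimate}. This leaves finitely many possibilities for the graded vector space $A$.

Grade $\K[M]$ by the conditions $f(\lambda(t)x)=t^if(x)$. The part of degree $0$ is $\K$, so all homogeneous parts are finite-dimensional. In a homogeneous basis of $A$, the action of $M$ is a matrix $\rho$ over $\K[M]$ whose entries in a row of degree $i$ are homogeneous of degree $i$. Thus $\rho$ and the product $\mu$ of $A$ depend on finitely many parameters. Let $O$ be the ideal of zero in $\K[M]$. The matrix $\rho$ defines an isomorphism $M\to\End(A)_\red$ if and only if the following conditions hold:
\begin{itemize}
\item[(a)] $\rho$ is a homomorphism of monoids;
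\item[(b)] its entries span $O/O^2$, that is, they generate the graded algebra $\K[M]$;
\item[(c)] $\rho(M(\K))$ is the set of all matrices over $\K$ that preserve $\mu$.
\end{itemize}
These are first-order conditions on the parameters, which gives the second algorithm.\qed

\end{document}
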